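# REGULARITY FOR THE LAGRANGIAN EQUATION OF MONGE–AMPÈRE TYPE ON GROMOV MANIFOLDS

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

Harvey and Lawson introduced a Lagrangian Monge–Ampère operator and solved its Dirichlet problem, in the class of continuous functions, on strictly Lagrangian convex domains. We establish the regularity theory for this problem on every Gromov manifold, and more generally on every almost hermitian manifold. No condition is placed on the curvature, on the torsion, or on the shape of the boundary.

For smooth data with positive right-hand side, a solution smooth up to the boundary exists if and only if there is a subsolution. When the right-hand side is allowed to vanish, as it does for Lagrangian harmonic functions, a subsolution yields a solution of class $C^{1,1}$ up to the boundary. Examples show that this conclusion, and the $C^{3,1}$ hypothesis on the boundary values, are sharp.

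### TABLE OF CONTENTS

1. Introduction.
2. The Linearization of the Lagrangian Operator.
3. Differentiating the Equation on a Gromov Manifold.
4. A Maximum Principle for the Hessian.
5. A Barrier at the Boundary.
6. The Weak Interior Estimate.
7. The Double Normal Estimate.
8. The Dirichlet Problem.
9. Sharpness of the Results.

## 1. Introduction.

Our goal is to determine the regularity of solutions to the Lagrangian Monge–Ampère equation of Harvey and Lawson [HL₁]. Its natural setting is a *Gromov manifold*, a symplectic manifold with a compatible almost complex structure $J$ and the resulting metric. We never use that the 2-form is closed, so throughout the paper $X$ may be any almost hermitian manifold of real dimension $2n$.

A $C^2$ function is *Lagrangian plurisubharmonic* (Lag-psh) if its riemannian Hessian has non-negative trace on every Lagrangian $n$-plane. It is *strictly* Lag-psh if these traces are positive. The operator $\mathrm M_{\rm Lag}$ is a polynomial of degree $N=2^n$ in the Hessian, recalled in Section 2. For a domain $\Omega\Subset X$ with smooth boundary, the Dirichlet problem is
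$$\mathrm M_{\rm Lag}(\operatorname{Hess}u)=\psi\ \text{ on }\Omega,\qquad u\ \text{ Lag-psh},\qquad u|_{\partial\Omega}=\varphi .\tag{1.1}$$
When $\psi=0$ the solutions are the *Lagrangian harmonic* functions. Theorems 11.1 and 11.2 of [HL₁] (see also [HL₂]) give a unique continuous viscosity solution for continuous $\varphi$ and $\psi\ge0$, provided $\Omega$ has a strictly Lag-psh defining function $\rho$.

We assume only that there is an **admissible subsolution**. This is a function $\underline u\in C^{3,1}(\overline\Omega)$, strictly Lag-psh on $\overline\Omega$, with
$$\mathrm M_{\rm Lag}(\operatorname{Hess}\underline u)\ge\psi,\qquad \underline u|_{\partial\Omega}=\varphi.\tag{1.2}$$
If $\rho$ exists and $\varphi\in C^{3,1}$, one obtains $\underline u$ by adding a large multiple of $\rho$ to an extension of $\varphi$. Subsolutions also exist on domains with no convexity at all: for example $|z|^2$ serves on any $\Omega\Subset\mathbf C^n$, for its own boundary values and $\psi\le(2n)^N$. The main results are the following.

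**(A)** *If $\varphi$ and $\psi$ are smooth and $\psi>0$ on $\overline\Omega$, then (1.1) has a solution in $C^\infty(\overline\Omega)$ if and only if it has an admissible subsolution* (Theorem 8.3).

**(B)** *Suppose $\psi\geq 0$ and $\psi^{1/N}$ is Lipschitz and semiconvex, for instance $\psi^{1/N}\in C^{1,1}(\overline\Omega)$ or $\psi=0$. If there is an admissible subsolution, then (1.1) has a unique viscosity solution, and it lies in $C^{1,1}(\overline\Omega)$* (Theorem 8.4).

Both follow from one $C^2$ estimate which is independent of $\inf\psi$ (Theorem 3.1). Section 9 shows that in (B) one can neither improve $C^{1,1}$ to $C^2$ nor lower $C^{3,1}$ to $C^{3,\alpha}$. It also shows that (A) has no purely interior counterpart when $n\ge2$. We have not settled the weakest possible hypothesis on $\psi$ in (B); see Remark 9.4.

The closest earlier result is due to Pidaparthy and Rubinstein [PR]. They prove smooth solvability for convex, non-degenerate, constant coefficient equations in euclidean space that are invariant under a group transitive on the sphere. This covers (A) when $X=\mathbf C^n$ and $\psi$ is constant. They also remark that their strategy can be used on manifolds with holonomy in the group, which here means Kähler manifolds. Neither a non-parallel $J$ nor the degenerate case falls under their theorem. A determinant majorization inequality for $\mathrm M_{\rm Lag}$ is proved in [HL₃]. The model for (B) is Krylov's $C^{1,1}$ theory of degenerate equations on suitably convex euclidean domains [K₁, K₂], simplified for Hessian equations in [ITW]. To our knowledge (B), with only a subsolution assumed, is new even in $\mathbf C^n$.

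Several ideas in the proof are borrowed. The use of subsolutions in place of boundary convexity is due to Guan and Spruck [GS] and Guan [G₁, G₂]. Differentiating along infinitesimal symmetries goes back to [CNS₁], and the role of transitivity is emphasized in [PR]. Our test vector fields are a form of Krylov's quasiderivatives. The passage from a weak interior estimate, through a one-sided third derivative bound, to the double normal estimate is also Krylov's, and the weight in Section 6 is adapted from [K₂, ITW]. The weight in Section 4 is of the kind used by Chu, Tosatti and Weinkove [CTW] for the complex Monge–Ampère equation on almost hermitian manifolds.

Two new ingredients make the argument work. The first is a pair of algebraic facts about $\mathrm M_{\rm Lag}$, Lemmas 2.2(d) and 2.3. The second of these produces an exact cancellation which lets us absorb arbitrary curvature and torsion. The other ingredient is to build all barriers and weights from the unknown function $u-\underline u$ rather than from a defining function. This removes the boundary convexity in the degenerate case.

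## 2. The Linearization of the Lagrangian Operator.

In this section we work in $\mathbf C^n=(\mathbf R^{2n},J)$, and $C$ depends only on $n$. Symmetric forms are identified with symmetric endomorphisms. We write $|\cdot|$ for the Hilbert–Schmidt norm, $B^*$ for the transpose, $P_W$ for orthogonal projection onto $W$, and $p\otimes q$ for the map $z\mapsto\langle q,z\rangle p$.

For each symmetric $A$ there is a unitary basis $e_1,\dots,e_n$ with
$$A^{\rm skew}\equiv\tfrac12(A+JAJ)=\sum_j\lambda_j(P_{e_j}-P_{Je_j}),\qquad\lambda_j\ge0 .$$
For $\varepsilon\in\{\pm1\}^n$ let $W(\varepsilon)$ be the Lagrangian plane containing $e_j$ when $\varepsilon_j=1$ and $Je_j$ when $\varepsilon_j=-1$. Then
$$\mathrm M_{\rm Lag}(A)\equiv\prod_\varepsilon\Lambda_\varepsilon,\qquad\Lambda_\varepsilon\equiv\operatorname{tr}\big(A|_{W(\varepsilon)}\big)=\tfrac12\operatorname{tr}A+\sum_j\varepsilon_j\lambda_j .$$
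By [HL₁, §5] this is a $\mathrm U(n)$-invariant hyperbolic polynomial. Its closed Gårding cone $\{\Lambda_\varepsilon\ge0\ \forall\varepsilon\}$ is the cone $\mathcal P(\mathrm{LAG})$ of forms with non-negative trace on all Lagrangian planes. Set
$$\Gamma\equiv\operatorname{Int}\mathcal P(\mathrm{LAG}),\qquad F\equiv\mathrm M_{\rm Lag}^{1/N}.$$
By Gårding's theorem [Gå], $F$ is concave on $\mathcal P(\mathrm{LAG})$. Being homogeneous of degree one, it is also superadditive. On $\Gamma$ it is smooth and positive, and $\operatorname{tr}A>0$ there.

Let $\mathfrak g\equiv\mathbf RI\oplus\mathfrak u(n)$. This space is closed under transposition. Since $\mathrm U(n)$ is transitive on the sphere,
$$\text{for each unit vector }\nu\text{ and each }w\text{ there is }E\in\mathfrak g\text{ with }E^*\nu=w,\ \ |E|\le C|w|.\tag{2.1}$$

**Definition 2.1.** For $A\in\Gamma$, define the number $\mathcal T$ and the symmetric map $a$ by $dF_A(B)=\mathcal T\operatorname{tr}(aB)$ and $\operatorname{tr}a=n$. Set
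$$\langle p,q\rangle_a\equiv\langle ap,q\rangle,\qquad|p|_a^2\equiv\langle p,p\rangle_a,\qquad\kappa\equiv|a^{1/2}A| .$$

**Lemma 2.2.** *Let $A\in\Gamma$.*

(a) *$\mathcal T\ge1$, $\ 0<a<I$, and $(I-a)J=Ja$.*

(b) *$0<\operatorname{tr}(aA)\le F(A)$, and $\operatorname{tr}(aAE)=r\operatorname{tr}(aA)$ for $E=rI+S\in\mathfrak g$.*

(c) *$A\ge-C\kappa I$.*

(d) *If $\pi$ is the orthogonal projection onto any hyperplane $\nu^\perp$, then $\kappa\le C\big(F(A)+|a^{1/2}A\pi|\big)$.*

**Proof.** When the $\lambda_j$ are positive and distinct, first order perturbation theory gives $d\Lambda_\varepsilon(B)=\operatorname{tr}(B|_{W(\varepsilon)})$. Hence, by continuity, in all cases
$$\mathcal T=\frac FN\sum_\varepsilon\Lambda_\varepsilon^{-1},\qquad a=\sum_\varepsilon w_\varepsilon P_{W(\varepsilon)},\qquad w_\varepsilon=\frac{\Lambda_\varepsilon^{-1}}{\sum_{\varepsilon'}\Lambda_{\varepsilon'}^{-1}}.$$
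The arithmetic–geometric mean inequality gives $\mathcal T\ge1$. Moreover
$$a=\sum_j\big(p_jP_{e_j}+(1-p_j)P_{Je_j}\big),\qquad p_j=\sum_{\varepsilon_j=1}w_\varepsilon\in(0,\tfrac12],$$
because changing $\varepsilon_j$ from $1$ to $-1$ does not increase $\Lambda_\varepsilon$. This proves (a). Part (b) follows from Euler's identity $\mathcal T\operatorname{tr}(aA)=F(A)$ and from differentiating $F(e^{tS^*}Ae^{tS})=F(A)$.

Write $A=A_++R$ with $A_+\equiv2\sum\lambda_jP_{e_j}\ge0$. Then $R^{\rm skew}=0$, so $R$ commutes with $J$, and
$$|Re_j|=|RJe_j|=|AJe_j|\le2|AaJe_j|.$$
Thus $|R|\le C|aA|\le C\kappa$, which proves (c).

Let $\Lambda_0$ be the least $\Lambda_\varepsilon$. For the $N/2$ indices with $\varepsilon_j=1$ we have $\Lambda_\varepsilon\ge2\lambda_j$ and $w_\varepsilon\le\Lambda_0/\Lambda_\varepsilon$. Hence $2\lambda_j\Lambda_0\le F^2$ and $4\lambda_jp_j\le N\Lambda_0$. It follows that $|a^{1/2}A_+|^2=4\sum p_j\lambda_j^2\le CF^2$, and so
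$$\kappa\le C(F+|aA|).$$
Finally, use (2.1) to choose $E\in\mathfrak g$ with $|E|\le C$ and $\langle aA\nu,E^*\nu\rangle=|aA\nu|$. Computing $\operatorname{tr}(EaA)$ in an orthonormal basis containing $\nu$, and using (b), gives $|aA\nu|\le C(F+|aA\pi|)$. This proves (d). ∎

The constant $\sqrt2$ in the next lemma is exactly what Section 4 requires.

**Lemma 2.3.** *Let $\xi$ be a unit vector and $y$ any vector. There exist $E\in\mathfrak u(n)$ and a skew-symmetric $K$, with $|E|+|K|\le C|y|$, such that $P_0\equiv E+aK$ satisfies*
$$|P_0^*\xi+y|_a\le C|y||\xi|_a,\qquad|P_0a^{1/2}|\le\sqrt2\,|y|_a+C|y||\xi|_a .$$

**Proof.** Put $\sigma=\langle y,J\xi\rangle$ and $z=y-\frac\sigma2J\xi$, and take
$$K=J\xi\otimes Jz-Jz\otimes J\xi,\qquad E=z\otimes\xi-\xi\otimes z-K .$$
Then $E$ is skew and commutes with $J$. Since $(I-a)J=Ja$,
$$P_0=z\otimes\xi-\xi\otimes z+Jaz\otimes J\xi-Ja\xi\otimes Jz .$$
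Write $\simeq$ for equality up to $O(|y||\xi|_a)$. From $aJ\xi=J\xi-Ja\xi$ we get $Jaz\simeq Jay+\frac\sigma2\xi$ and $\langle Jay,\xi\rangle\simeq-\sigma$. Therefore
$$P_0a^{1/2}\simeq\big(-\xi\otimes y+(Jay+\sigma\xi)\otimes J\xi\big)a^{1/2}\simeq-\xi\otimes a^{1/2}y+\zeta\otimes a^{1/2}J\xi,$$
where $\zeta$ is the component of $Jay$ orthogonal to $\xi$. The last two terms are orthogonal, and each has norm at most $|y|_a$. This gives the second inequality. Applying the transpose to $\xi$ gives the first. ∎

## 3. Differentiating the Equation on a Gromov Manifold.

By unitary invariance, $\Gamma$ and $F$ are defined on each tangent space of $X$. Let $\nabla$ be the Levi-Civita connection. In Sections 3–7 we fix $u,\underline u,f\in C^\infty(\overline\Omega)$, with $f>0$, such that on $\overline\Omega$
$$A\equiv\operatorname{Hess}u\in\Gamma,\qquad F(A)=f,\qquad|\nabla f|\le C_f,\qquad\operatorname{Hess}f\ge-C_fI,\tag{3.1}$$
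$$\operatorname{Hess}\underline u-\epsilon_0I\in\Gamma,\qquad F(\operatorname{Hess}\underline u-\epsilon_0I)\ge f,\qquad u|_{\partial\Omega}=\underline u|_{\partial\Omega},\tag{3.2}$$
where $\epsilon_0>0$. The letters $c,C$ denote positive constants depending only on $\Omega$, the almost hermitian structure, $\epsilon_0$, $C_f$ and a bound for $\|\underline u\|_{C^4}$. Further dependence is shown by subscripts. Note that $f\le C$ by (3.2).

**THEOREM 3.1. (The A Priori Estimate).** *Under (3.1) and (3.2), $\ \|u\|_{C^2(\overline\Omega)}\le C$.*

The proof is completed in Section 7. At each point let $a,\mathcal T,\kappa$ be as in Definition 2.1, and set
$$Lw\equiv\operatorname{tr}(a\operatorname{Hess}w),\qquad v\equiv u-\underline u,\qquad\theta\equiv|\nabla v|_a .$$
Let $d\in C^\infty(\overline\Omega)$ equal the distance to $\partial\Omega$ on a closed collar of width $\delta_0$, and exceed $\delta_0$ elsewhere. Put $\Omega_\delta\equiv\{0<d<\delta\}$ and $\nu\equiv\nabla d$.

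**Lemma 3.2.** *One has $Lv\le-\epsilon_0$ and $cd\le v\le Cd$.*

**Proof.** By concavity, $f\le F(\operatorname{Hess}\underline u-\epsilon_0I)\le f+\mathcal T(-Lv-n\epsilon_0)$. This gives the first claim. Then $L(v-cd)<0$ for small $c$, so $v\ge cd$. Since $\Delta u>0$, the function $u$ lies below the harmonic function with the same boundary values, so $v\le Cd$. ∎

For a tangent vector $\xi$ put $\Theta_\xi\equiv\frac12J\nabla_\xi J$. The connection $\nabla-\Theta$ preserves both the metric and $J$.

**Lemma 3.3.** *Let $x\in\Omega$, let $\xi\in T_xX$ with $|\xi|\le1$, let $E\in\mathfrak g$, and set $\widehat E\equiv\Theta_\xi+E$. Then*
$$|\operatorname{tr}(a\nabla_\xi A)|\le C(1+\kappa),\tag{3.3}$$
$$\operatorname{tr}(a\nabla^2_{\xi,\xi}A)+4\operatorname{tr}\big(a(\nabla_\xi A)\widehat E\big)+2\operatorname{tr}(a\widehat E^*A\widehat E)\ge-C(1+\kappa)(1+|E|)^2.\tag{3.4}$$

**Proof.** Identify the tangent spaces along $x(t)=\exp(t\xi)$ by $\nabla$-parallel transport. Let $Q(t)$ be the parallel transport of $\nabla-\Theta$. It is unitary, with $Q'(0)=\Theta_\xi$ and $|Q''(0)|\le C$. Write $E=rI+S$, and put $g_t=Q(t)e^{tE}$ and $A_t=g_t^*A(x(t))g_t$. Invariance and homogeneity give
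$$F(A_t)=e^{2rt}f(x(t)),$$
where $F$ is the operator on the fixed space $T_xX$.

One derivative at $t=0$, with $E=0$, gives
$$\operatorname{tr}(a\nabla_\xi A)+2\operatorname{tr}(aA\Theta_\xi)=\mathcal T^{-1}\xi f.$$
This implies (3.3), since $|\operatorname{tr}(aAB)|\le\kappa|B|$ for every $B$.

Two derivatives, together with concavity, (3.1) and $\mathcal T\ge1$, give $\operatorname{tr}(aA_0'')\ge-C(1+|r|)^2$. Now $\operatorname{tr}(aA_0'')$ equals the left side of (3.4) plus $2\operatorname{tr}(aAg_0'')$, and $|g_0''|\le C(1+|E|)^2$. ∎

We shall also use the Ricci identity
$$(\nabla_YA)(Y',\xi)=(\nabla_\xi A)(Y,Y')+O(|\nabla u||Y||Y'||\xi|).\tag{3.5}$$

**Proposition 3.4.** *One has $|\nabla u|\le C$ and $L|\nabla u|^2\ge\kappa^2-C$.*

**Proof.** By (3.5) and (3.3),
$$L|\nabla u|^2\ge2\kappa^2-C(1+\kappa)|\nabla u|-C|\nabla u|^2\ge\kappa^2-C(1+|\nabla u|^2).$$
Let $u_0=1+\sup u$, and let $\lambda$ be the maximum of $|\nabla u|^2/(u_0-u)$. If it is attained on $\partial\Omega$, Lemma 3.2 bounds it.

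At a positive interior maximum we have $2A\nabla u=-\lambda\nabla u$ and $L|\nabla u|^2\le-\lambda Lu\le0$. The first relation and Lemma 2.2(c) give $\lambda\le C\kappa$. The second gives $\kappa^2\le C(1+\lambda)$. Hence $\lambda\le C$. ∎

### Test Vector Fields

For a vector field $Z$ near $x$ put $LZ\equiv\sum a^{ij}\nabla^2_{i,j}Z$. Given $\xi\in T_xX$ and $P\in\operatorname{End}(T_xX)$, the **standard field** with data $(\xi,P)$ is defined by transporting $\xi+Pw$ along the geodesic from $x$ to $\exp w$. At $x$ it satisfies $Z=\xi$, $\nabla Z=P$ and $LZ=0$. Consequently, at $x$,
$$\nabla|Z|^2=2P^*\xi,\qquad L|Z|^2=2|Pa^{1/2}|^2 .$$

**Proposition 3.5.** *Let $Z$ be a smooth vector field near $x\in\Omega$, with $Z(x)=\xi$, $|\xi|\le1$ and $\nabla Z(x)=P$. Then at $x$,*
$$L(Zv)=2\operatorname{tr}\big(a(\operatorname{Hess}v)P\big)+O(1+\kappa+|LZ|).\tag{3.6}$$
*If $P=\Theta_\xi+E+aK$, with $E\in\mathfrak g$ and $K$ skew-symmetric, then*
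$$L\big(A(Z,Z)\big)\ge-C(1+|LZ|)\,|A\xi|-C(1+\kappa)(1+|E|+|K|)^2.\tag{3.7}$$

**Proof.** Formula (3.6) follows from the product rule, (3.5) and (3.3). For (3.7), take an orthonormal basis $\{e_i\}$ of $T_xX$ and expand:
$$L(A(Z,Z))=a^{ij}(\nabla^2_{i,j}A)(\xi,\xi)+4a^{ij}(\nabla_iA)(Pe_j,\xi)+2\operatorname{tr}(aP^*AP)+2A(LZ,\xi).$$
We compare the first three terms with those of (3.4).

The difference $(\nabla^2_{i,j}A)(\xi,\xi)-(\nabla^2_{\xi,\xi}A)(e_i,e_j)$ consists of terms $\nabla\mathrm{Rm}*\nabla u$ and $\mathrm{Rm}*A$. In each of the latter, one argument of $A$ is $\xi$, $e_i$ or $e_j$. After contraction with $a^{ij}$, the difference is therefore $O(1+|A\xi|+\kappa)$.

By (3.5), the second term is $4\operatorname{tr}(a(\nabla_\xi A)P)+O(|P|)$. Here $P$ may be replaced by $\widehat E$ inside the trace, because $aKa$ is skew and $\nabla_\xi A$ is symmetric.

Finally, every term of $\operatorname{tr}(aP^*AP)-\operatorname{tr}(a\widehat E^*A\widehat E)$ contains a factor $Aa$ or $aA$. So this difference is $O\big(\kappa(|\widehat E|+|K|)^2\big)$. Now apply (3.4). ∎

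In particular, for a fixed smooth vector field $T$,
$$|L(Tv)|+|\nabla(Tv)|_a\le C_T(1+\kappa),\qquad\nabla(Tv)=AT+O_T(1).\tag{3.8}$$

## 4. A Maximum Principle for the Hessian.

Let $m(x)$ be the largest eigenvalue of $A(x)$, and put $\mathcal A\equiv1+\sup_\Omega|A|$. Since $\operatorname{tr}A>0$, we have $|A|\le Cm$.

**Proposition 4.1.** *For every open $V\subset\Omega$ one has $\ \sup_Vm\le C(1+\sup_{\partial V}m)$, with $C$ independent of $V$.*

**Proof.** Let $h=1+\sup|\nabla u|^2-|\nabla u|^2$. By Proposition 3.4,
$$1\le h\le C,\qquad Lh\le-\kappa^2+C,\qquad|\nabla h|_a\le C\kappa.$$
For $k\ge1$ to be chosen, let $\phi=-e^{k(\sup v-v)}$, regarded as a function of $v$. Then $\phi'\ge k$ and $\phi''=-k\phi'$. The weight $\beta\equiv he^\phi$ lies between $C_k^{-1}$ and $C_k$. So it suffices to bound $m(x)$ when $\lambda\equiv\max_{\overline V}m/\beta$ is attained at a point $x\in V$. We may assume $m(x)\ge1$.

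Let $\xi$ be a unit vector at $x$ with $A\xi=m\xi$. Then $|\xi|_a\le\kappa/m$. Apply Lemma 2.3 with $y=\frac12\phi'\nabla v$, and let $Z$ be the standard field with data $\xi$ and $P=\Theta_\xi+E+aK$. Setting $\varrho\equiv1+|y||\xi|_a\le1+C_k\kappa/m$, we have
$$|P^*\xi+y|_a\le C\varrho,\qquad|Pa^{1/2}|\le\sqrt2|y|_a+C\varrho.\tag{4.1}$$
Near $x$ we have $A(Z,Z)\le\lambda\beta|Z|^2$, with equality at $x$. Hence at $x$,
$$m^{-1}L(A(Z,Z))\le\beta^{-1}L(\beta|Z|^2).\tag{4.2}$$
By (3.7), the left side is at least $-C-C_k(1+\kappa)/m$. The right side equals
$$\phi'Lv+(\phi''+\phi'^2)\theta^2+\frac{Lh}h+\frac{2\phi'}h\langle\nabla v,\nabla h\rangle_a+4\Big\langle\phi'\nabla v+\frac{\nabla h}h,P^*\xi\Big\rangle_a+2|Pa^{1/2}|^2 .$$
By (4.1), the last two terms add up to at most
$$-2\phi'^2\theta^2-\frac{2\phi'}h\langle\nabla v,\nabla h\rangle_a+\phi'^2\theta^2+C\varrho(\phi'\theta+\kappa+\varrho).$$
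So the terms in $\phi'^2\theta^2$ cancel, and so do those in $\langle\nabla v,\nabla h\rangle_a$. Inequality (4.2) becomes
$$0\le-\phi'(\epsilon_0+k\theta^2-C\theta)-c\kappa^2+C(1+\kappa)+C_k(1+\kappa^2)/m .$$
Fix $k$ so large that $\epsilon_0+k\theta^2-C\theta\ge\epsilon_0/2$ for all $\theta$, and $-k\epsilon_0/2-c\kappa^2+C(1+\kappa)\le-\frac c2(1+\kappa^2)$ for all $\kappa$. Then $m\le C_k$. ∎

## 5. A Barrier at the Boundary.

On $\overline\Omega_{\delta_0}$ let $\pi$ be the projection onto $\nu^\perp$. Using local orthonormal frames and a partition of unity, choose finitely many smooth fields $T_i\perp\nu$ with $\sum T_i\otimes T_i=\pi$. Set $G\equiv\sum(T_iv)^2$. By (3.8) and Lemma 2.2(d),
$$LG\ge|a^{1/2}A\pi|^2-C(1+\kappa)\ge c\kappa^2-C.\tag{5.1}$$

**Lemma 5.1.** *On $\Omega_{\delta_0}$ one has $|T_iv|\le Cv$. The function $\gamma\equiv(\nu v)|_{\partial\Omega}$ satisfies $c\le\gamma\le C$ and $|\nabla\gamma|\le C$. For unit vectors $\xi$ at points of $\partial\Omega$,*
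$$|A(\xi,\xi)-A(\nu,\nu)\langle\xi,\nu\rangle^2|\le C.\tag{5.2}$$

**Proof.** Let $w=\pm T_iv+G-C_1v$. For $C_1$ large, (3.8), (5.1) and Lemma 3.2 give $Lw>0$ in $\Omega_{\delta_0}$ and $w\le0$ on its boundary. Hence $|T_iv|\le C_1v$.

It follows that $\nu T_iv$ is bounded on $\partial\Omega$. Therefore so are $T_i\gamma$ and $A(\nu,T_i)$. For $\xi$ tangent to $\partial\Omega$ we have $\operatorname{Hess}v(\xi,\xi)=\gamma\operatorname{Hess}d(\xi,\xi)$, and (5.2) follows. The bounds on $\gamma$ come from Lemma 3.2. ∎

**Lemma 5.2.** *For each sufficiently small $\delta$ there is $b\in C^\infty(\overline\Omega_\delta)$ with*
$$\tfrac12v\le b\le v,\qquad-Lb\ge c(1+\kappa^2),\qquad|\nabla b|_a\le\theta+Cv(1+\kappa)\le C\delta^{1/4}(-Lb).$$
*The constants are independent of $\delta$.*

**Proof.** Take $b=v-\delta^{-1/2}v^2-c_1G$. By Lemma 5.1 and (3.8), $G\le Cv^2$ and $|\nabla G|_a\le Cv(1+\kappa)$. Also $v\le C\delta$. For small $\delta$ these give the bounds on $b$ and the first bound on $|\nabla b|_a$.

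Choose $c_1$ small in terms of $\epsilon_0$ and the constants in (5.1). Then
$$-Lb\ge\tfrac12\epsilon_0+2\delta^{-1/2}\theta^2+c_1(c\kappa^2-C)\ge c(1+\kappa^2+\delta^{-1/2}\theta^2).$$
Since $\theta\le\delta^{1/4}(1+\delta^{-1/2}\theta^2)$, the last inequality of the lemma follows. ∎

## 6. The Weak Interior Estimate.

**Proposition 6.1.** *For all $\delta,\epsilon>0$ one has $\ m\le\epsilon\mathcal A+C_{\delta,\epsilon}\ $ on $\{d\ge\delta\}$.*

**Proof.** Let $b$ be the barrier of Lemma 5.2 on $\Omega_{\delta_1}$, where $\delta_1$ is small and will be fixed below. For a large number $q>1/\delta_1$ put
$$\alpha=q^{-2},\qquad s=q^{-q^2},\qquad t=v+s,\qquad\tau=b+s .$$
Then $s^\alpha=1/q$ and $t/2\le\tau\le t\le C\delta_1\le1$. On $\overline\Omega_{\delta_1}$ consider the positive quadratic form
$$B(\xi,\xi)\equiv t^{-\alpha}(\xi v)^2+q\,\tau^{1-\alpha}|\xi|^2 .$$
Let $\lambda$ be the maximum of $A(\xi,\xi)/B(\xi,\xi)$, attained at a point $x$ and a unit vector $\xi$. We claim that
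$$\lambda\le C(\mathcal A/q+s^{-2}).\tag{6.1}$$

If $x\in\partial\Omega$, then $B(\xi,\xi)\ge cq\langle\xi,\nu\rangle^2+s$, and (6.1) follows from (5.2). If $d(x)=\delta_1$, then $B(\xi,\xi)\ge c\delta_1q$, and (6.1) holds once $\delta_1$ is fixed. So suppose $x\in\Omega_{\delta_1}$ and $\lambda\ge1/s$.

Put $\eta=\xi v$, and note that $|\eta|\le C$. Since $\xi$ maximizes the quotient at $x$,
$$A\xi=\lambda\big(t^{-\alpha}\eta\nabla v+q\tau^{1-\alpha}\xi\big).$$
We take first the ordinary norm and then the $a$-norm of this identity. Using $|A\xi|_a\le\kappa$ and $\lambda t^{1-\alpha}\ge1$, we get
$$|A\xi|\le C\lambda t^{-\alpha}(1+q\delta_1),\qquad\frac{|\eta|\theta}t\le q+\kappa .\tag{6.2}$$
Let $Z$ be the standard field with data $\xi$ and $P=\Theta_\xi+rI$, where $r\equiv\alpha\eta/(2t)$. We apply $L$ at $x$ to each of the two parts of $B(Z,Z)$.

*The first part.* We have $\nabla(Zv)=r\nabla v+Y$ with $|Y|_a\le C(1+\kappa)$. By (3.6), $L(Zv)=2rLv+O(1+\kappa)$. Now
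$$t^\alpha L\big(t^{-\alpha}(Zv)^2\big)=2\eta L(Zv)-\frac{\alpha\eta^2}tLv+2|\nabla(Zv)|_a^2-\frac{4\alpha\eta}t\langle\nabla(Zv),\nabla v\rangle_a+\alpha(\alpha+1)\frac{\eta^2\theta^2}{t^2}.$$
The first two terms add up to $\alpha\eta^2t^{-1}Lv+O(1+\kappa)$. The others are at most $C(1+\kappa^2)+C\alpha(\eta\theta/t)^2$. By (6.2) and $\alpha=q^{-2}$, this is at most $C(1+\kappa^2)$. Thus
$$t^\alpha L\big(t^{-\alpha}(Zv)^2\big)\le-\epsilon_0\frac{\alpha\eta^2}t+C(1+\kappa^2).\tag{6.3}$$

*The second part.* Since $\tau\mapsto\tau^{1-\alpha}$ is concave,
$$\tau^\alpha L\big(\tau^{1-\alpha}|Z|^2\big)\le(1-\alpha)\big[Lb+4(|r|+C)|\nabla b|_a\big]+Ct(r^2+1).$$
By Lemma 5.2 and (6.2), we have $|\nabla b|_a\le C\delta_1^{1/4}(-Lb)$ and
$$|r||\nabla b|_a\le\alpha\big(|\eta|\theta/t+C(1+\kappa)\big)\le C(1+\kappa)/q.$$
Also $t\le C\delta_1$ and $tr^2\le\alpha^2\eta^2/t$. So for $\delta_1$ small and $q$ large, using $1\le(t/\tau)^\alpha\le2$,
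$$t^\alpha L\big(\tau^{1-\alpha}|Z|^2\big)\le-c(1+\kappa^2)+C\frac{\alpha^2\eta^2}t.\tag{6.4}$$

Add $q$ times (6.4) to (6.3). Since $q\alpha=1/q$, for $q$ large we obtain
$$L(B(Z,Z))\le-cq\,t^{-\alpha}(1+\kappa^2).$$
On the other hand, (3.7), (6.2) and $|r|\le C/s$ give
$$\lambda L(B(Z,Z))\ge L(A(Z,Z))\ge-C\lambda t^{-\alpha}(1+q\delta_1)-C(1+\kappa)s^{-2}.$$
The constants here do not depend on $\delta_1$ or $q$. Fix $\delta_1$ so small that $C\delta_1\le c/4$, and take $q\ge4C/c$. Then $\lambda\le Cs^{-2}$, which proves (6.1).

On the hypersurface $\{d=1/q\}$ we have $c/q\le t\le C/q$. So there $B\le Cq^\alpha I\le CI$, and (6.1) gives $m\le C\mathcal A/q+C_q$. By Proposition 4.1, a bound of the same form holds on $\{d\ge1/q\}$. Now take $q$ large in terms of $\delta$ and $\epsilon$. ∎

## 7. The Double Normal Estimate.

We first show that the normal derivative $\gamma$ is semiconcave, with a constant that is small compared with $\mathcal A$.

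**Proposition 7.1.** *For all sufficiently small $\delta$, the intrinsic Hessian of $\gamma$ on $\partial\Omega$ is at most $(C\delta\mathcal A+C_\delta)I$, with $C$ independent of $\delta$.*

**Proof.** Put $H\equiv\operatorname{Hess}v-(\nu v)\operatorname{Hess}d$. On $\nu^\perp$ this is the intrinsic Hessian of the restriction of $v$ to the level sets of $d$. In particular it vanishes on $T\partial\Omega$.

Let $b$ be the barrier on $\Omega_\delta$, and let $0<s\le\delta$. Let $\lambda$ be the maximum of $H(\xi,\xi)/(b+s)$ over unit vectors $\xi\perp\nu$ at points of $\overline\Omega_\delta$. We claim that
$$\lambda\le C\delta\mathcal A+C_\delta,\quad\text{uniformly in }s.\tag{7.1}$$
We may assume $\lambda>0$, so that the maximum point $x$ is not on $\partial\Omega$. If $d(x)=\delta$, then (7.1) follows from $b\ge c\delta$ and Proposition 6.1 with $\epsilon=\delta^2$.

Suppose $x\in\Omega_\delta$. By (2.1) there is $E\in\mathfrak g$, with $|E|\le C$, such that $P=\Theta_\xi+E$ satisfies $P^*\nu=-(\operatorname{Hess}d)\xi$. Let $Z_0$ be the standard field with data $(\xi,P)$. The function $\langle Z_0,\nu\rangle$ and its gradient vanish at $x$. So $Z\equiv\pi Z_0$ has the same 1-jet as $Z_0$ at $x$, and $|LZ|\le C$. Since $Z\perp\nu$, we have $H(Z,Z)\le\lambda(b+s)|Z|^2$ near $x$, with equality at $x$.

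By Lemma 5.2, for small $\delta$,
$$L\big((b+s)|Z|^2\big)\le Lb+C|\nabla b|_a+C\delta\le-c(1+\kappa^2).$$
By (3.7), by (3.8) with $T=\nu$, and by the $C^4$ bound on $\underline u$,
$$L(H(Z,Z))\ge-C|A\xi|-C(1+\kappa).$$
Lemma 2.2(c) and $\kappa\le\mathcal A$ give $0\le A+C\kappa I\le C\mathcal AI$. Also $A(\xi,\xi)\le C(1+\lambda\delta)$. Hence
$$|A\xi|\le C\kappa+C\sqrt{\mathcal A(1+\kappa+\lambda\delta)} .$$
Combining the last three displays and dividing by $1+\kappa^2$ gives
$$\lambda\le C\sqrt{\mathcal A}+C\sqrt{\mathcal A\lambda\delta}.$$
Therefore $\lambda\le C\sqrt{\mathcal A}+C\delta\mathcal A\le C\delta\mathcal A+C/\delta$, which proves (7.1).

Letting $s\to0$, we get $H\le(C\delta\mathcal A+C_\delta)\,d\cdot I$ on $\nu^\perp$. Since $v$ is smooth and vanishes on $\partial\Omega$, the quotient $H|_{\nu^\perp}/d$ tends to the intrinsic Hessian of $\gamma$ as $d\to0$. ∎

**Proof of Theorem 3.1.** Let $D\equiv C\delta\mathcal A+C_\delta\ge1$ be the bound in Proposition 7.1, and fix $x_0\in\partial\Omega$. Let $x'$ be geodesic normal coordinates on $\partial\Omega$ centered at $x_0$, defined for $|x'|\le r_0$ with $r_0$ independent of $x_0$. Extend them to be constant along normal geodesics.

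Let $\ell(x')$ be the first order Taylor polynomial of $\gamma$ at $x_0$. Its coefficients are bounded by Lemma 5.1, and $\gamma\le\ell+D|x'|^2$.

Let $b$ be the barrier on $\Omega_{\delta_1}$, for a fixed $\delta_1$ independent of $\delta$. On the cylinder $\{|x'|<r_0,\ 0<d<\delta_1\}$ consider
$$w=\nu v-\ell(x')-C_1D|x'|^2-C_2Db .$$
Choose first $C_1$ and then $C_2$ large. Then $w\le0$ on the boundary of the cylinder. Inside, (3.8) gives
$$Lw\ge-C(1+\kappa)-CC_1D+cC_2D(1+\kappa^2)>0.$$
Thus $w\le0$. Since $w(x_0)=0$, we have $\nu w(x_0)\le0$, and so $A(\nu,\nu)\le CD$ at $x_0$.

By (5.2), $m\le CD$ on $\partial\Omega$. Proposition 4.1 now gives $\mathcal A\le C\delta\mathcal A+C_\delta$, with $C$ independent of $\delta$. Choosing $\delta$ small yields $\mathcal A\le C$. Together with Lemma 3.2 and Proposition 3.4, this proves the theorem. ∎

## 8. The Dirichlet Problem.

From now on $f\equiv\psi^{1/N}$, with $\psi\ge0$ continuous. We use the viscosity notions of [HL₁, HL₂]. Let $w\in C(\overline\Omega)$.

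- $w$ is a *viscosity subsolution* if every $C^2$ function $\phi$ touching $w$ from above at a point $x\in\Omega$ has $\operatorname{Hess}_x\phi\in\mathcal P(\mathrm{LAG})$ and $F(\operatorname{Hess}_x\phi)\ge f(x)$.
- $w$ is a *viscosity supersolution* if no $C^2$ function $\phi$ touching $w$ from below at a point $x\in\Omega$ has $\operatorname{Hess}_x\phi\in\Gamma$ and $F(\operatorname{Hess}_x\phi)>f(x)$.

A viscosity solution is both.

**Lemma 8.1.** *Let $\rho\in C^2(\overline\Omega)$ be strictly Lag-psh on $\overline\Omega$. Let $u'\in C^2(\overline\Omega)$ satisfy $\operatorname{Hess}u'\in\Gamma$ and $F(\operatorname{Hess}u')=f'$. If $w$ is a viscosity subsolution for $f$, then*
$$w-u'\le\sup_{\partial\Omega}|w-u'|+C_\rho\sup_\Omega|f-f'| .$$
*If $w$ is a viscosity supersolution, the same bound holds for $u'-w$.*

**Proof.** Let $c_0=\min F(\operatorname{Hess}\rho)>0$, and take $\sigma>c_0^{-1}\sup|f-f'|$. If $w$ is a subsolution and $w-(u'-\sigma\rho)$ has an interior maximum, superadditivity gives $f'\ge f+\sigma c_0$ there. This is impossible. If $w$ is a supersolution, then $w-(u'+\sigma\rho)$ has no interior minimum, because $F(\operatorname{Hess}(u'+\sigma\rho))\ge f'+\sigma c_0>f$. Both bounds follow, with $C_\rho=2c_0^{-1}\sup|\rho|$. ∎

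**Lemma 8.2.** *If (1.1) has an admissible subsolution, then it has one with $\operatorname{Hess}\underline u-\epsilon_0I\in\Gamma$ and $F(\operatorname{Hess}\underline u-\epsilon_0I)\ge f+\epsilon_0$, for some $\epsilon_0>0$. It can be taken smooth if $\varphi$ is smooth.*

**Proof.** Let $\underline u_0$ be the given subsolution. By Schauder theory there is $h\in C^2(\overline\Omega)$, vanishing on $\partial\Omega$, with $dF_{\operatorname{Hess}\underline u_0}(\operatorname{Hess}h)=1$. For small $\epsilon>0$, the function $\underline u_0+\epsilon h$ is strictly Lag-psh and satisfies $F>f$ on $\overline\Omega$.

Write this function as $\tilde\varphi+h_1$, where $\tilde\varphi$ is an extension of $\varphi$ with the same regularity as $\varphi$. Replace $h_1$ by a $C^2$-close smooth function vanishing on $\partial\Omega$, and take $\epsilon_0$ small. ∎

**THEOREM 8.3. (The Non-Degenerate Dirichlet Problem).** *Let $\Omega\Subset X$ be a domain with smooth boundary in an almost hermitian manifold. Let $\varphi\in C^\infty(\partial\Omega)$ and $\psi\in C^\infty(\overline\Omega)$, with $\psi>0$ on $\overline\Omega$. Then (1.1) has a solution $u\in C^\infty(\overline\Omega)$ if and only if it has an admissible subsolution. In that case $u$ is the only viscosity solution.*

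**Proof.** A smooth solution is itself an admissible subsolution, and uniqueness follows from Lemma 8.1.

For existence, let $\underline u$ be a smooth admissible subsolution. Put $f_0=F(\operatorname{Hess}\underline u)$ and $f_t=(1-t)f_0+tf$, so that $f_t\le f_0$. Consider the set of $t\in[0,1]$ for which there is a smooth $u_t$ with
$$\operatorname{Hess}u_t\in\Gamma,\qquad F(\operatorname{Hess}u_t)=f_t,\qquad u_t|_{\partial\Omega}=\varphi.$$
This set contains $0$. It is open by the implicit function theorem and Schauder theory, since the linearization is elliptic with no zeroth order term.

Lemma 8.2, applied with $f_0$ in place of $f$, gives one function satisfying (3.2) for every $t$. So Theorem 3.1 bounds $u_t$ in $C^2(\overline\Omega)$ uniformly. Since $\prod\Lambda_\varepsilon\ge\min\psi>0$, the Hessians stay in a compact subset of $\Gamma$.

We now use the Evans–Krylov estimate up to the boundary ([CKNS, Theorem 1], [GT, Chapter 17]), whose proof is local and applies in charts. It concerns a smooth equation which is concave in the second derivatives, with smooth boundary data. If the 2-jets of a smooth solution lie in a compact set on which the equation is elliptic, then its $C^{2,\alpha}(\overline\Omega)$ norm is bounded, for some $\alpha>0$, in terms of that set and the data.

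Schauder estimates then bound all derivatives of $u_t$. Hence the set is closed, and it contains $1$. ∎

We call a Lipschitz function $f$ on $\overline\Omega$ *semiconvex* if $\overline\Omega$ is covered by finitely many coordinate balls and half-balls in which $f+C|x|^2$ is convex for some $C$.

**THEOREM 8.4. (The Degenerate Dirichlet Problem).** *Let $\Omega\Subset X$ be a domain with smooth boundary in an almost hermitian manifold. Let $\psi\ge0$, with $\psi^{1/N}$ Lipschitz and semiconvex on $\overline\Omega$. If (1.1) has an admissible subsolution, then it has a unique viscosity solution $u$, and $u\in C^{1,1}(\overline\Omega)$.*

**Proof.** There are smooth $f_j>0$ converging uniformly to $f$, with $|\nabla f_j|\le C_f$ and $\operatorname{Hess}f_j\ge-C_fI$ for a fixed $C_f$. To obtain them, multiply $f$ by a partition of unity; this preserves the Lipschitz and semiconvexity properties. Then shift the boundary pieces slightly across the boundary, mollify, sum, and add $1/j$.

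Take $\underline u$ as in Lemma 8.2. Approximate it in $C^2$ by smooth functions $\underline u_j$ which are bounded in $C^4$. For large $j$, the pair $(\underline u_j,f_j)$ satisfies the first two conditions in (3.2), with $\epsilon_0$ fixed. By Theorem 8.3 there are smooth Lag-psh $u_j$ with $F(\operatorname{Hess}u_j)=f_j$ and $u_j=\underline u_j$ on $\partial\Omega$.

By Theorem 3.1 the $u_j$ are bounded in $C^2(\overline\Omega)$. So a subsequence converges in $C^1$ to some $u\in C^{1,1}(\overline\Omega)$ with boundary values $\varphi$. By the stability of viscosity solutions under uniform limits, $u$ is a viscosity solution. By Lemma 8.1, every viscosity solution is the uniform limit of the $u_j$, which gives uniqueness. ∎

**Corollary 8.5.** *Suppose $\Omega$ has a strictly Lag-psh defining function, and let $u$ be the solution given by Theorem 11.1 or 11.2 of* [HL₁].

(1) *If $\varphi\in C^{3,1}(\partial\Omega)$ and $\psi^{1/N}\in C^{1,1}(\overline\Omega)$, then $u\in C^{1,1}(\overline\Omega)$. In particular this holds for the Lagrangian harmonic extension of $\varphi$.*

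(2) *If $\varphi$ and $\psi$ are smooth and $\psi>0$ on $\overline\Omega$, then $u\in C^\infty(\overline\Omega)$.*

**Proof.** An admissible subsolution exists, as noted after (1.2). ∎

## 9. Sharpness of the Results.

Write $z=x+iy\in\mathbf C^n$. A convex function of $x$ alone, or of $y$ alone, is Lagrangian harmonic. Indeed, it is Lag-psh and is constant along a family of parallel Lagrangian planes. The first two examples adapt classical ones for the real Monge–Ampère equation (see [CNS₂]). The third adapts Pogorelov's example [P].

**Example 9.1. ($C^{1,1}$ cannot be improved to $C^2$).** On the unit ball let
$$u=\big(|x|^2-\tfrac12\big)_+^2+\big(|y|^2-\tfrac12\big)_+^2 .$$
Near each interior point at least one summand vanishes, so $u$ is Lagrangian harmonic. Its boundary values are those of the polynomial $(|x|^2-\frac12)^2$. However, $u$ is not $C^2$ in the interior.

**Example 9.2. ($C^{3,1}$ boundary values are needed).** For $0<\epsilon<\frac12$, the function $u=(1+x_1)^{2-\epsilon}$ is Lagrangian harmonic on the unit ball. On the sphere, $1+x_1$ vanishes only at one point, where it has a non-degenerate minimum. So the boundary values are of class $C^{3,1-2\epsilon}$. But $u$ is not $C^{1,1}$ up to the boundary.

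**Example 9.3. (Smoothness is not an interior phenomenon).** Let $n\ge2$, let $\beta=2-2/N\in(1,2)$, and put $w=|y|^\beta(1+|x|^2)$. On a small ball $\Omega$ about $0$, and for $y\ne0$,
$$D^2w\ge c\operatorname{diag}\big(|y|^\beta I,\ |y|^{\beta-2}I\big).$$
For the diagonal matrix, one $\Lambda_\varepsilon$ equals $n|y|^\beta$, and the other $N-1$ are at least $|y|^{\beta-2}$. Since $\beta+(N-1)(\beta-2)=0$, we get $\mathrm M_{\rm Lag}(D^2w)\ge c_0>0$. No $C^2$ function touches $w$ from above at a point where $y=0$. So $w$ is a viscosity subsolution for $\psi\equiv c_0$.

Let $u$ be the continuous solution of [HL₁] with $\psi\equiv c_0$ and $u=w$ on $\partial\Omega$. By Theorem 8.3 and Lemma 8.1, $u$ is a uniform limit of smooth solutions, and $u\ge w$. Its restriction to the Lagrangian plane $\{y=0\}$ is therefore subharmonic, with zero boundary values. Hence $u(0)=0$, while $u\ge|y|^\beta$. So $u$ is not $C^{1,1}$ near $0$, although $\psi$ is a positive constant.

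**Remark 9.4. (The hypothesis on $\psi$).** Theorem 8.4 also applies when $\psi^{2/N}$ extends to a non-negative $C^{3,1}$ function on a neighborhood of $\overline\Omega$. By the Fefferman–Phong lemma [FP] (see also [Gp]), such a function is locally a finite sum $\sum h_i^2$ with $h_i\in C^{1,1}$. Then $\psi^{1/N}=\sup_{|\sigma|\le1}\sum\sigma_ih_i$ is Lipschitz and semiconvex.

We do not know whether $C^{3,1}$ can be replaced by $C^{1,1}$ in this statement. For $n=1$ the operator is the real Monge–Ampère operator, and on uniformly convex plane domains the replacement is possible by [GTW].
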